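\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Periodic paths and Tur\'an numbers of ordered tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(r,s)$ be the limiting fraction of edges that must be deleted from a large complete ordered $r$-graph to destroy every increasing tight path on $s$ vertices. Bright, Milans, and Porter found $\tau(r,s)$ for $s<2r$ and left the range $s\ge 2r$ open. For large $s$, the known bounds differ by a factor exponential in $r$.

Let $\Pi$ be the largest product of $r-1$ positive integers with sum $s-1$. We show that $c/(\Pi\ln r)\le\tau(r,s)\le 1/\Pi$ for all $s\ge r\ge 2$, where $c>0$ is an absolute constant. We also solve the monotone version of the problem exactly, for every $r$, every $s$, and every number of vertices. The proofs use periodic paths, which resemble the shift cycles of Devine and Milans.
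\end{abstract}

\section{Introduction}

In this paper, a \emph{path} is an increasing list $x_1<\cdots<x_s$, and its \emph{edges} are its intervals of $r$ consecutive entries. A \emph{transversal} is a family of $r$-subsets of $[n]$ containing an edge of every $s$-vertex path in $[n]$. Let $\tau(n,r,s)$ be the minimum size of a transversal, so that $\binom nr-\tau(n,r,s)$ is the Tur\'an number of the ordered tight path. By averaging, $\tau(n,r,s)/\binom nr$ is nondecreasing in $n$. We denote its limit by $\tau(r,s)$. Tur\'an's Theorem~\cite{Turan} gives $\tau(2,s)=1/(s-1)$.

Bright, Milans, and Porter~\cite{BMP} proved that $\tau(r,s)=2^{r-s}$ when $r\le s<2r$, and they posed the case $s\ge 2r$ as an open problem. They record the following bounds. When $r-1$ divides $s-1$, deleting the edges inside each of $(s-1)/(r-1)$ equal intervals gives $\tau(r,s)\le(\frac{r-1}{s-1})^{r-1}$. When $r$ divides $s$, a packing of paths gives $\tau(r,s)\ge(r/s)^r$. Also, de Caen's bound for cliques~\cite{deCaen} gives $\tau(r,s)\ge\binom{s-1}{r-1}^{-1}$. The first lower bound misses the upper bound by a factor of order $s/r$. As $s\to\infty$, the second misses it by a factor of order $e^r/\sqrt r$.

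Throughout, we assume $s\ge r\ge 2$ and write
\[ d=r-1,\qquad m=s-r+1,\qquad q=\left\lfloor\frac{s-1}{d}\right\rfloor. \]
For $w\in[d]$, let $t_w$ be the number of $j\in[s-1]$ with $j\equiv w\pmod d$. Note that $q+1\ge t_1\ge\cdots\ge t_d=q$. Hence $\Pi=\Pi(r,s)=t_1\cdots t_d$ is the largest product of $d$ positive integers with sum $s-1$. Our main result determines $\tau(r,s)$ up to a factor $O(\log r)$, uniformly in $s$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that $\dfrac{c}{\Pi\ln r}\le\tau(r,s)\le\dfrac1\Pi$ for all $s\ge r\ge 2$.
\end{thm}

A \emph{labeling} $\ell$ assigns an element of $[m]$ to each $d$-subset of $[n]$. The \emph{prefix} and \emph{suffix} of an $r$-set are its first $d$ and its last $d$ elements. An $r$-set is \emph{good} if its prefix has a smaller label than its suffix, and it is \emph{bad} otherwise. The minimum number of bad sets in a labeling is $\tau(n,r,s)$ (see \Cref{prop:label}). A labeling is \emph{monotone} if no prefix has a larger label than the corresponding suffix. For $r=3$ and odd $s$, Bright, Milans, and Porter found the asymptotic minimum over monotone labelings. We find this minimum exactly in all cases. Define $F(n,r,s)$ by
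\[ \sum_{n}F(n,r,s)\,x^n=\frac{x^s}{(1-x)^2\prod_{w=1}^{d}(1-x^{t_w})}. \]

\begin{thm}\label{thm:exact}
The minimum number of bad sets in a monotone labeling is exactly $F(n,r,s)$. Moreover,
\[ \frac{F(n,r,s)}{r-1}\le\tau(n,r,s)\le F(n,r,s). \]
\end{thm}

The upper bound $1/\Pi$ agrees with the result of~\cite{BMP} for $s<2r$, with the interval construction when $d$ divides $s-1$, and with the value $1/\lfloor(s-1)^2/4\rfloor$ constructed in~\cite{BMP} for $r=3$. In the remaining cases it appears to be new. We believe that it is always sharp, but we do not prove this: for $s\ge 2r$, our results leave the factors shown in \Cref{fig:summary}.

\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Range & Bounds on $\Pi\cdot\tau(r,s)$ & References\\
\hline
$r\le s<2r$ & equal to $1$ & \cite{BMP}\\
$s=2r$ & $[3/4,\,1]$ & \cite{BMP} and \Cref{thm:exact}\\
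all $s$ & $[1/(q+1),\,1]$ & \Cref{prop:pack} and \Cref{thm:exact}\\
all $s$ & $[1/(r-1),\,1]$ & \Cref{thm:exact}\\
all $s$ & $[c/\ln r,\,1]$ & \Cref{thm:main}
\end{tabular}
\end{center}
\caption{Summary of bounds.}\label{fig:summary}
\end{figure}

Our proofs use a decomposition that resembles one in the work of Devine and Milans~\cite{DM} on tight paths in fully directed hypergraphs. They partition their pattern-shift graph into \emph{shift cycles}, the orbits of the operation $(a_1,\ldots,a_r)\mapsto(a_2,\ldots,a_r,a_1)$. These cycles bound the size of a transversal from below, and a nearly matching transversal is certified by a potential function. The analogous statement for de Bruijn graphs is Mykkeltveit's theorem~\cite{Myk}. We apply a cyclic shift to the list of \emph{gaps} of an $r$-set, and its orbits unroll into paths. Labelings, monotonicity, and the use of translates to pack paths are all taken from~\cite{BMP}.

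In \Cref{sec:periodic}, we introduce these paths and prove \Cref{thm:exact}. In \Cref{sec:large}, we prove \Cref{thm:main}.

\section{Periodic Paths}\label{sec:periodic}

\subsection{Decomposition}

The following is proved in~\cite{BMP} for $r=3$, and the same argument works in general.

\begin{prop}\label{prop:label}
The minimum number of bad sets in a labeling is $\tau(n,r,s)$.
\end{prop}
\begin{proof}
An $s$-vertex path has $m+1$ intervals of size $d$, so its edges cannot all be good. Hence the bad sets form a transversal. Conversely, given a transversal $H$, let $\ell(Z)-1$ be the maximum number of edges in a path that ends with $Z$ and has no edge in $H$. This is a labeling in which every $r$-set outside $H$ is good.
\end{proof}

The \emph{gaps} of an increasing list $(y_j)$ are the differences $g_j=y_{j+1}-y_j$. The list is \emph{periodic} if $g_j$ depends only on $j$ modulo $d$. In a periodic list, the gaps of each edge are obtained from those of the previous edge by a cyclic shift. An $r$-set has $d$ gaps, so it extends uniquely in both directions to a periodic list. Therefore \emph{the maximal periodic paths in $[n]$ partition the $r$-subsets of $[n]$}.

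A periodic $s$-vertex path in $[n]$ is specified by positive integers $y_1,g_1,\ldots,g_d$ with $y_1+\sum_w t_wg_w\le n$. The number of such paths is therefore $F(n,r,s)$, and
\begin{equation}\label{eq:asymp}
F(n,r,s)=\frac{n^r}{r!\,\Pi}+O(n^{r-1}).
\end{equation}
Writing $z_+=\max\{z,0\}$, we also have
\begin{equation}\label{eq:excess}
F(n,r,s)=\sum_Q\,(|Q|-s+1)_+,
\end{equation}
where $Q$ ranges over the maximal periodic paths in $[n]$ and $|Q|$ is the number of vertices in $Q$.

\begin{prop}\label{prop:pack}
We have $\tau(r,s)\ge 1/((q+1)\Pi)$.
\end{prop}
\begin{proof}
By \eqref{eq:excess}, exactly $F(n,r,s)-F(n,r,s+1)$ maximal periodic paths have at least $s$ vertices. These paths are edge-disjoint. Since $\Pi(r,s+1)=\frac{q+1}{q}\Pi(r,s)$, the claim follows from \eqref{eq:asymp}.
\end{proof}

\subsection{Monotone Labelings}

\begin{prop}\label{prop:monlower}
Every monotone labeling has at least $F(n,r,s)$ bad sets.
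\end{prop}
\begin{proof}
Along a maximal periodic path $Q$, the labels never decrease. Hence at most $m-1$ of its $|Q|-d$ edges are good, and at least $|Q|-s+1$ are bad. Now apply \eqref{eq:excess}.
\end{proof}

Next, we construct a labeling that attains this bound. For $0\le u\le m$, write $u=(a-1)d+w$ with $w\in[d]$, and set $p_u=a/t_w$. Thus $p_u$ is the fraction of the indices in $[s-1]$ congruent to $u$ that are at most $u$. In particular, $p_0=0$ and $p_m=1$. Also $p_u\le p_{u+1}$. When $w<d$, this holds because $t_w\ge t_{w+1}$. When $w=d$, it holds because $a(t_1-t_d)\le t_d$.

For a periodic list of integers $y=(y_1,\ldots,y_s)$, let $\alpha(y)=y_1-1$ and $\delta(y)=n-(y_s-y_1)$. Note that $y$ lies in $[n]$ if and only if $0\le\alpha(y)<\delta(y)$. Given a $d$-set $Z$, choose a periodic $y$ with $Z=(y_{u+1},\ldots,y_{u+d})$, and define
\[ \varphi_u(Z)=\alpha(y)-p_u\,\delta(y). \]
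The only freedom in choosing $y$ is the common value of the gaps $g_j$ with $j\equiv u$. Increasing this value by $1$ decreases $\alpha$ by $a$ and $\delta$ by $t_w$. Hence $\varphi_u$ is well defined.

\begin{lem}\label{lem:increasing}
The function $\varphi_u(z_1,\ldots,z_d)$ is nondecreasing in each argument.
\end{lem}
\begin{proof}
Let $u=(a-1)d+w$ and $p=p_u$. We have $\alpha=z_1-1-\sum_{j\le u}g_j$ and $\delta=n-\sum_{j\le s-1}g_j$. Hence, up to an additive constant,
\[ \varphi_u=z_1+\sum_{i=1}^{d-1}c_i(z_{i+1}-z_i). \]
Here $c_1,\ldots,c_{d-1}$ are the numbers $1-p(t_w-t_j)$ for $j=w+1,\ldots,d$, followed by the numbers $p(t_j-t_w)$ for $j=1,\ldots,w-1$. Since $t_1\ge\cdots\ge t_d$ and $p(t_1-t_d)\le 1$, we have $1\ge c_1\ge\cdots\ge c_{d-1}\ge 0$. So every $z_i$ has a nonnegative coefficient.
\end{proof}

\begin{prop}\label{prop:construction}
Some monotone labeling has at most $F(n,r,s)$ bad sets.
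\end{prop}
\begin{proof}
For $Z\subseteq[n]$, we have $\varphi_0(Z)=z_1-1\ge0$ and $\varphi_m(Z)=z_d-n-1<0$. Hence $\ell(Z)=1+\max\{u:\varphi_u(Z)\ge0\}$ defines a labeling, and it is monotone by \Cref{lem:increasing}.

Let $e$ be a bad set with prefix $Z$ and suffix $Z'$, and let $u=\ell(Z)-1$. We have $\varphi_u(Z)\ge0>\varphi_{u+1}(Z')$. Let $y$ be the periodic list of size $s$ with $e=(y_{u+1},\ldots,y_{u+r})$. Using $y$ to evaluate both functions gives
\[ p_u\,\delta(y)\le\alpha(y)<p_{u+1}\,\delta(y). \]
Since $0\le p_u\le p_{u+1}\le1$, it follows that $0\le\alpha(y)<\delta(y)$, and so $y$ lies in $[n]$. Moreover, $y$ determines $u$ through these inequalities, and hence it determines $e$. Thus $e\mapsto y$ is an injection from the bad sets to the periodic $s$-vertex paths in $[n]$.
\end{proof}

\subsection{General Labelings}

In a general labeling, a single edge can lower the label by a large amount, and the proof of \Cref{prop:monlower} fails. Our next proposition applies the counting in Tur\'an's Theorem to the translates of a fixed set. Together with \Cref{prop:label,prop:monlower,prop:construction}, it proves \Cref{thm:exact}.

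\begin{prop}\label{prop:diagonal}
Every labeling has at least $F(n,r,s)/d$ bad sets.
\end{prop}
\begin{proof}
Write $s-1=qd+\rho$, so that $m=(q-1)d+\rho+1$. Fix a set of integers $P=\{\pi_1<\cdots<\pi_d\}$ with $\pi_1=0$, and let $n'=n-\pi_{\rho+1}$. The number of periodic $s$-vertex paths in $[n]$ that begin with a translate of $P$ is $\sum_{g>\pi_d}(n'-qg)_+$.

Give $y\in[n']$ the color $\lceil\ell(P+y)/d\rceil$ if $P+y\subseteq[n]$, and the color $q$ otherwise. Let $n_i$ be the number of elements of color $i$. Call $(P,y,y')$ a \emph{conflict} if $y$ and $y'$ have the same color and $y'-y>\pi_d$. Two elements that are $g$ places apart in a color class differ by at least $g$. Hence the number of conflicts for $P$ is at least
\[ \sum_{g>\pi_d}\sum_{i=1}^q(n_i-g)_+\ge\sum_{g>\pi_d}(n'-qg)_+. \]
Summing over $P$, there are at least $F(n,r,s)$ conflicts.

Let $(P,y,y')$ be a conflict, and note that $P+y\subseteq[n]$. If its color is less than $q$, then the path consisting of $P+y$ followed by $P+y'$ has $d$ edges, while the label increases by less than $d$. If its color is $q$, then the path consisting of $P+y$ followed by the first $\rho+1$ elements of $P+y'$ has $\rho+1$ edges, while $\ell(P+y)\ge m-\rho$. In both cases the path has a bad edge.

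The $j$th edge of this path begins with $\pi_j+y$ and ends with $\pi_j+y'$. So this edge and the index $j$ together determine the conflict. Hence each bad set arises from at most $d$ conflicts.
\end{proof}

\section{Large Uniformity}\label{sec:large}

The upper bound in \Cref{thm:main} follows from \Cref{thm:exact} and \eqref{eq:asymp}. For the lower bound, we show that few periodic paths can lose much more than $\ln r$ in label over three periods. Such a loss forces a bad edge on every slightly shorter path with the same ends. We choose these shorter paths at random, in such a way that their edges are spread thinly over all $r$-sets.

Let
\[ K=\lceil C\ln d\rceil,\qquad B=250K,\qquad \Delta=K/250, \]
where $C$ is a large absolute constant. By \Cref{thm:exact}, we may assume that $d$ is large. By \Cref{prop:pack}, we may assume that $q\ge K$. Since $\Delta^2/B$ is a constant multiple of $K$, the Chernoff bound allows us to choose $C\ge4$ so that the following holds.
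\begin{equation}\label{eq:chernoff}
\parbox{0.85\textwidth}{For $j\le4B$, a sum of $j$ independent exponential variables of mean $1$ is within $\Delta/10$ of $j$ with probability at least $1-d^{-4}$.}
\end{equation}

\subsection{A Continuous Model}

Let $s'=s+q$, and define $t'_w$, $q'$, and $\Pi'$ from $s'$ in the same way that $t_w$, $q$, and $\Pi$ are defined from $s$. We have $q\le q'\le2q$ and $\Pi'\le(1+1/q)^q\,\Pi\le e\Pi$. Let $\Lambda=dq'$ and $I=[0,\Lambda]$.

Fix a minimum transversal $H$ on $[n]$, and divide $I$ into $n$ equal cells. In this section, paths are increasing lists of real numbers. An $r$-tuple is \emph{bad} if it lies in $I$ and either two of its points share a cell or its cells form a member of $H$. Let $\beta$ be the Lebesgue measure of the set of bad tuples. Note that $\beta\to\tau(r,s)\Lambda^r/r!$ as $n\to\infty$.

A path is \emph{good} if it has no bad edge. A good path has at most $s-1$ points in $I$. For an increasing $d$-tuple $Z$, let $\ell(Z)$ be the maximum number of points in $I$ on a good path ending with $Z$. We have $0\le\ell(Z)\le s-1$. Concatenating paths gives the following.
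\begin{equation}\label{eq:concat}
\parbox{0.85\textwidth}{If a good path begins with $Z$, ends with $Z'$, and has $N$ points in $I$ after $Z$, then $\ell(Z')\ge\ell(Z)+N$.}
\end{equation}

Let $\Omega$ be the set of periodic lists $x=(x_k)_{k\in\mathbb Z}$ with $x_0<0\le x_1$ and $x_{s'}\le\Lambda$. We use Lebesgue measure in the coordinates $x_1,g_1,\ldots,g_d$. With $u=x_1$ and $v=g_d-x_1$, the set $\Omega$ is the simplex
\[ (q'+1)u+q'v+\sum_{w<d}t'_wg_w\le\Lambda \]
in nonnegative variables. Its volume is $|\Omega|=\Lambda^r/(r!\,(q'+1)\Pi')$. Let $M=\beta/|\Omega|$. We have
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}M=\tau(r,s)\,(q'+1)\,\Pi'\le2e\,(q+1)\,\Pi\,\tau(r,s).
\end{equation}

Choose $x\in\Omega$ uniformly at random. Let $e_k=(x_k,\ldots,x_{k+d})$ and $Z_k=(x_k,\ldots,x_{k+d-1})$. The map $x\mapsto e_k$ preserves volume. An $r$-tuple determines its periodic extension, and the condition $x_0<0\le x_1$ then determines its index $k$. Hence every nonnegative measurable function $f$ on $r$-tuples satisfies
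\begin{equation}\label{eq:spread}
\sum_{k\in\mathbb Z}\E f(e_k)\le\frac1{|\Omega|}\int f.
\end{equation}

We say that $x$ is \emph{regular} if, for all $j\le2B$, every $j$ consecutive gaps have sum within $\Delta$ of $j$. Let $R$ be the event that $x$ is regular. Note that each $e_k$ determines whether $R$ occurs.

\begin{lem}\label{lem:regular}
We have $\Pr(R)\ge1/2$.
\end{lem}
\begin{proof}
Let $E_0,\ldots,E_{d+1}$ be independent exponential variables of mean $1$, and let $T$ be their sum. We obtain a uniform point of $\Omega$ by setting
\[ u=\frac{\Lambda E_0}{(q'+1)T},\qquad v=\frac{\Lambda E_d}{q'T},\qquad g_w=\frac{\Lambda E_w}{t'_wT}\quad(w<d). \]
With probability $1-o(1)$, we have $T=d+O(d^{2/3})$. By \eqref{eq:chernoff}, with probability $1-o(1)$ every cyclic interval of at most $2B+1$ terms of $(E_0,\ldots,E_d)$ has sum within $\Delta/10$ of its size. The coefficients of the $E_i$ above are then $1+O(d^{-1/3}+1/q)$. Since $q\ge K$, they change each such sum by only $O(1)$. So $j$ consecutive gaps have sum within $\Delta/10+O(1)$ of $j$.
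\end{proof}

Let $N_k$ be the number of points among $x_{k+d},\ldots,x_{k+4d-1}$ that lie in $I$. We define three events.
\begin{itemize}
\item $X_k$ occurs if one of $e_k,\ldots,e_{k+3d-1}$ is bad.
\item $Y_k$ occurs if $\ell(Z_{k+3d})<\ell(Z_k)+N_k-12B$.
\item $V_k$ occurs if $\ell(Z_{k+3id})<\ell(Z_k)$ for some $i\ge1$.
\end{itemize}
By \eqref{eq:spread}, we have $\sum_k\Pr(X_k)\le3dM$. We show that the other two events are much rarer.

\subsection{Jumps}

\begin{lem}\label{lem:jump}
We have $\sum_k\Pr(V_k\cap R)\le M$.
\end{lem}
\begin{proof}
Let $h_1,\ldots,h_d$ be the gaps of $e_k$, and let $\sigma$ be their sum. Regularity implies $d/2\le\sigma\le2d$. If $V_k$ occurs, then by \eqref{eq:concat} there is some $i$ for which the path consisting of $Z_k$ followed by $Z_{k+3id}$ has a bad edge. The $j$th edge of this path starts at $x_{k+j-1}$ and has gaps
\[ h_j,\ldots,h_{d-1},\quad h_d+(3i-1)\sigma,\quad h_1,\ldots,h_{j-1}. \]
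This edge is the image of $e_k$ under a linear map $\Psi_{i,j}$ with determinant $\pm3i$.

Consider a tuple that is the image of a regular tuple under some $\Psi_{i,j}$. The position of its largest gap determines $j$. Its gaps sum to $3i\sigma$, which confines $i$ to an interval $[A,4A]$. The sum of $1/(3i)$ over the positive integers in such an interval is less than $1$. Hence the regular preimages of the bad set under all the maps $\Psi_{i,j}$ have total measure at most $\beta$. The lemma follows from \eqref{eq:spread}.
\end{proof}

\subsection{Shortcuts}

Fix a partition of $[d]$ into consecutive intervals of sizes $B_1,\ldots,B_b$, each between $B$ and $2B$. The path $x_k,\ldots,x_{k+4d}$ consists of four periods of $d$ gaps each, which we number $0,1,2,3$. Our partition divides each period into \emph{blocks}. We write $(p,i)$ for block $i$ in period $p$, and we call $i$ its \emph{type}. The \emph{length} of a block is the sum of its gaps. Let $L_i$ be the common length of the blocks of type $i$.

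When $x$ is regular, we define a random path called the \emph{shortcut}. It starts at $x_k$ and keeps periods $0$ and $3$. In periods $1$ and $2$, each block is replaced as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
Block $(p,i)$ & Number of gaps & Length & Gaps\\
\hline
$(1,1)$ and $(2,b)$ & $B_i$ & $L_i+K$ & the original gaps, rescaled\\
$(1,b)$ and $(2,1)$ & $B_i-2K$ & $L_i-K$ & random\\
all others & $B_i$ & $L_i$ & random
\end{tabular}
\end{center}
The gaps in a random block are chosen uniformly subject to their number and sum, independently for different blocks. The four blocks in the first two rows are \emph{modified}. The total length is unchanged, so the shortcut begins with $Z_k$ and passes through $Z_{k+3d}$.

The shortcut is \emph{balanced} if, in each of its blocks and for each $j$, both the first $j$ gaps and the last $j$ gaps have sum at least $j-2\Delta$. For the original and rescaled blocks, this follows from regularity. A random block with $\nu$ gaps has length at least $\nu-\Delta$, and its gaps are proportional to $\nu$ independent exponential variables. By \eqref{eq:chernoff} and the union bound, the shortcut is balanced with probability at least $1/2$, for each regular $x$.

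An edge of the shortcut is \emph{outer} if its gaps all lie in period $0$ and block $(1,1)$, or all lie in block $(2,b)$ and period $3$. The other edges are \emph{inner}. There are at most $4B+2$ outer edges and at most $3d$ inner edges.

\begin{lem}\label{lem:outer}
Fix the position of an outer edge. The sum over $k$ of the probability that $x$ is regular and this edge is bad is at most $M$.
\end{lem}
\begin{proof}
By symmetry, we may assume that the edge starts at $x_{k+j}$ with $0\le j\le B_1$. Up to a translation and a reordering of the gaps, it is obtained from $e_k$ by multiplying $h_1,\ldots,h_j$ by $1+K/L_1$. Let $z=h_1+\cdots+h_j$, and fix $y=L_1-z$. The map multiplies the ratios among $h_1,\ldots,h_j$ by $1$, and it sends $z$ to $z+Kz/(z+y)$. This value is at least $z$, and its derivative in $z$ is at least $1$. So the map is injective and does not decrease volume. Hence the preimage of the bad set has measure at most $\beta$, and \eqref{eq:spread} applies.
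\end{proof}

\begin{lem}\label{lem:inner}
Fix the position of an inner edge. The sum over $k$ of the probability that $x$ is regular, the shortcut is balanced, and this edge is bad is at most $e^{-K/2}M$.
\end{lem}
\begin{proof}
Give $e_k$ Lebesgue measure, and restrict to regular $e_k$ and balanced shortcuts. By \eqref{eq:spread}, it suffices to show that the resulting measure on our edge has density at most $e^{-K/2}$. The first point of the edge is $x_k$ plus a quantity that does not depend on $x_k$. So it suffices to bound the density of its $d$ gaps.

\emph{The structure of the edge.} The edge contains some \emph{complete} blocks and meets at most two \emph{partial} blocks. We need four facts.
\begin{enumerate}
\item[(a)] Some modified block is complete. Suppose that the edge is preceded by $i$ gaps of the shortcut, so that $B_1<i<3d-4K-B_b$. It contains $(1,1)$ when $i\le d$, it contains $(1,b)$ when $d\le i\le2d-B_b$, it contains $(2,1)$ when $2d-B_b\le i\le2d-2K$, and it contains $(2,b)$ otherwise.
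\item[(b)] The complete blocks have distinct types. Otherwise, the edge has at least $(d-4K)+(B-2K)>d$ gaps.
\item[(c)] At most two types are \emph{missing}, meaning that no complete block has that type. Otherwise, the edge has at most $d-B$ gaps.
\item[(d)] The edge does not meet two blocks that are copies or rescalings of the same original gaps. An edge that meets both $(0,1)$ and $(1,1)$, or both $(2,b)$ and $(3,b)$, is outer. Every other such pair of blocks is separated by more than $d$ gaps.
\end{enumerate}

\emph{The span of the edge.} Let $\sigma=\sum_iL_i$, and let $\sigma'$ be the sum of the gaps of the edge. Comparing the edge with one full period, we have
\[ \sigma'-\sigma=\sum_{\text{complete}}(\text{change in length})+\sum_{\text{partial}}(\text{length inside the edge})-\sum_{\text{missing}}L_i. \]
Both the edge and the period have $d$ gaps. Hence the number of gaps that the edge takes from partial blocks is $\sum_{\text{missing}}B_i$ plus the number of gaps deleted from its complete blocks. In each modified block, the change in length plus the number of deleted gaps equals $K$. Using (a), (c), regularity, and balance, we obtain
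\begin{equation}\label{eq:span}
\sigma'-\sigma\ge K-2\cdot2\Delta-2\Delta=K-6\Delta.
\end{equation}

\emph{The density.} Let $v_\nu(L)=L^{\nu-1}/(\nu-1)!$. Under Lebesgue measure, the lengths $L_1,\ldots,L_b$ have density $\prod_iv_{B_i}(L_i)$. Given these lengths, and before we restrict to regular and balanced outcomes, (d) shows that the blocks met by the edge are independent and uniform. By (b), the density of the gaps of the edge is the integral, over the missing lengths, of a product with the following factors. Here $\nu$ and $L'$ denote the number of gaps and the length of a block in the shortcut.
\begin{itemize}
\item A complete block of type $i$ contributes $v_{B_i}(L_i)/v_\nu(L')$, which is $1$ unless the block is modified.
\item A partial block in which the edge takes $j<\nu$ gaps with sum $z$ contributes $v_{\nu-j}(L'-z)/v_\nu(L')$.
\item A missing type $i$ contributes $v_{B_i}(L_i)$.
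\end{itemize}
Write $v_\nu(L)=e^L\gamma_\nu(L)$, where $\gamma_\nu$ is the gamma density, and note that $\gamma_\nu\le1$. The exponential factors multiply to $e^{\sigma-\sigma'}$. So the product is at most
\[ e^{\sigma-\sigma'}\prod\frac1{\gamma_\nu(L')}, \]
where this last product is over the at most six blocks that are partial or modified.

For each of these blocks, $\mu=\nu-1$ satisfies $B/2\le\mu\le2B$ and $|L'-\mu|\le3K$. We use $\mu!\le e\sqrt\mu\,(\mu/e)^\mu$, together with $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$. These give
\[ \frac1{\gamma_\nu(L')}\le e\sqrt\mu\,\exp\left(\frac{(L'-\mu)^2}{\mu}\right)\le e\sqrt{2B}\,e^{18\Delta}\le e^{19\Delta}. \]
Each missing length ranges over an interval of length $2\Delta$. By \eqref{eq:span}, the density is at most
\[ (2\Delta)^2\,e^{-K+6\Delta}\,e^{114\Delta}\le e^{-K+121\Delta}\le e^{-K/2}.\qedhere \]
\end{proof}

\begin{lem}\label{lem:shortcut}
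We have $\sum_k\Pr(Y_k\cap R)\le(8B+6)M$.
\end{lem}
\begin{proof}
Let $x$ be regular. Passing to the shortcut moves the endpoints of each block by at most $K$. So every original block inside $[K,\Lambda-K]$ is replaced by a block inside $I$. Each block has length more than $K$, so at most four other blocks meet $I$, and these account for at most $8B$ points. The shortcut also deletes $4K$ points. Hence the part of the shortcut from $Z_k$ to $Z_{k+3d}$ has at least $N_k-12B$ points in $I$ after $Z_k$.

If $Y_k$ occurs, then \eqref{eq:concat} implies that every outcome of the shortcut has a bad edge. The shortcut is balanced with probability at least $1/2$. By \Cref{lem:outer,lem:inner},
\[ \sum_k\Pr(Y_k\cap R)\le2\left(4B+2+3d\,e^{-K/2}\right)M\le(8B+6)M.\qedhere \]
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of \Cref{thm:main}]
Fix $x\in\Omega$ and a residue class $\mathcal C$ modulo $3d$. Since $x$ has at least $s'$ points in $I$, we have $\sum_{k\in\mathcal C}N_k\ge s+q$.

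Let $U$ be the set of $k\in\mathcal C$ for which $V_k$ does not occur. Along $U$, the values $\ell(Z_k)$ are nondecreasing and lie in $[0,s-1]$. Suppose that $k$ and $k+3d$ both belong to $U$. The increment $\ell(Z_{k+3d})-\ell(Z_k)$ is at least $N_k$ if $X_k$ fails, at least $N_k-12B$ if $Y_k$ fails, and at least $0$ in any case. Since $N_k\le3d$, it follows that
\[ s-1\ge\sum_{k\in\mathcal C}\left(N_k-12B\,\one_{X_k}-3d\,\one_{Y_k}-3d\,\one_{V_k}-3d\,\one_{V_{k+3d}}\right). \]
Adding these inequalities over all $3d$ residue classes gives
\[ 3d(q+1)\le\sum_{k\in\mathbb Z}\left(12B\,\one_{X_k}+3d\,\one_{Y_k}+6d\,\one_{V_k}\right). \]
We multiply by $\one_R$, take expectations, and divide by $3d$. By \Cref{lem:regular,lem:jump,lem:shortcut} and the bound on $\sum_k\Pr(X_k)$, we obtain
\[ \frac{q+1}2\le12BM+(8B+6)M+2M\le21BM. \]
Letting $n\to\infty$ and applying \eqref{eq:limit} gives $\tau(r,s)\ge1/(84eB\,\Pi)$. Since $B=O(\ln r)$, the theorem follows.
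\end{proof}

\section{Conclusions}

We expect that the labeling in \Cref{prop:construction} is optimal for every uniformity.

\begin{conj}\label{conj:main}
For all $n$ and all $s\ge r\ge2$, we have $\tau(n,r,s)=F(n,r,s)$. In particular, $\tau(r,s)=1/\Pi$.
\end{conj}

The asymptotic statement for $r=3$ was conjectured in~\cite{BMP}. By \Cref{thm:exact}, \Cref{conj:main} is equivalent to the assertion that some optimal labeling is monotone. Packing paths cannot prove it, since the fractional transversal density is only $(r/s)^r$ when $r$ divides $s$~\cite{BMP}.

The factor $\ln r$ in \Cref{thm:main} comes from our definition of regularity. A random periodic path is evenly spaced only at scales of order $\ln r$ and above, so our shortcuts do not detect smaller losses in the label. It would be interesting to replace this factor by a constant.

\section*{AI Declaration}

The results and the text of this paper were produced by an AI system.

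\begin{thebibliography}{9}

\bibitem{BMP}
J.~P. Bright, K.~G. Milans, and J.~Porter.
Tur\'an numbers of ordered tight hyperpaths.
arXiv:2212.13719, 2022.

\bibitem{deCaen}
D.~de Caen.
Extension of a theorem of Moon and Moser on complete subgraphs.
\emph{Ars Combin.}, 16:5--10, 1983.

\bibitem{DM}
R.~C. Devine and K.~G. Milans.
Tight paths in fully directed hypergraphs.
arXiv:2601.00144, 2026.

\bibitem{Myk}
J.~Mykkeltveit.
A proof of Golomb's conjecture for the de Bruijn graph.
\emph{J. Combin. Theory Ser. B}, 13:40--45, 1972.

\bibitem{Turan}
P.~Tur\'an.
On an extremal problem in graph theory (in Hungarian).
\emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\end{thebibliography}

\end{document}
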